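\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\lr}[1]{\langle#1\rangle}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence polygons and polynomials]{Convergence Newton polygons on the $p$-adic line are Newton polygons of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

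\begin{document}

\begin{abstract}
We determine which functions occur as the spectral radii of convergence of a $p$-adic differential equation of given rank on an affinoid domain of the Berkovich line. Up to an extension of the ground field, they are exactly the truncated inverse absolute values of the roots of a monic polynomial with analytic coefficients. There is no condition on $p$, on the size of the radii, or on the exponents.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The small radii of convergence of a $p$-adic differential operator can be read on its coefficients. Let $L=\partial^r+a_1\partial^{r-1}+\dots+a_r$, let $x$ be a point of radius $\rho(x)$ of the Berkovich line, and set $\omega=p^{-1/(p-1)}$. By a theorem of Young \cite{Yo}, which completes results of Dwork and Robba, the radii of $L$ at $x$ that are less than $\omega\rho(x)$ are the numbers $\omega/|\lambda|$, where $\lambda$ runs over the roots of $T^r+a_1T^{r-1}+\dots+a_r$ with $|\lambda|>1/\rho(x)$. For larger radii this polynomial says nothing. For instance, when $|\alpha|\le1$, the radius of $\partial-\alpha/z$ depends on the distance from $\alpha$ to $\mathbb Z_p$.

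Much of the theory deals with this larger range, which contains all the solvable equations. Its main tool is Frobenius, as used by Christol--Dwork \cite{CD}, Christol--Mebkhout \cite{CM} and Kedlaya \cite{Ke1}. Baldassarri \cite{Bal}, Pulita \cite{Pu1}, Poineau--Pulita \cite{PP2} and Kedlaya \cite{Ke2} established that the radii are continuous and controlled by a locally finite graph. Poineau and Pulita then proved that a break of the convergence polygon which persists over the whole curve produces a sub-equation \cite{PP3}, much as a break of a Newton polygon produces a factor of a polynomial. They went on to study the shape of the controlling graphs \cite{PP4}. On the computational side, there is a formula in rank one due to Christol and Pulita (cf.\ \cite{Ch} and \cite[\S4]{Ke3}), and an algorithm of Pulita for the non-solvable radii at one point \cite{Pu2}.

These results show that radii share many properties with roots. To our knowledge, they leave open the question of \emph{which} polygons come from differential equations of a given rank. We answer it on the line: radii and roots give the same polygons.

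\medskip
Let $K$ be an algebraically closed, spherically complete extension of $\mathbb Q_p$ with $|K|=\mathbb R_{\ge0}$. We call such a field \emph{large}. As the radii are insensitive to scalar extension, this is no restriction. For a differential module $M$ of rank $r$ and a non-rigid point $x$, let $R_1(x,M)\le\dots\le R_r(x,M)\le\rho(x)$ be the spectral radii. For a monic polynomial $P$ of degree $r$ whose coefficients are functions, let $|\lambda_1(x,P)|\ge\dots\ge|\lambda_r(x,P)|$ be the absolute values of its roots at $x$. We say that $M$ and $P$ \emph{have the same polygon} if
\begin{equation}\label{eq:same}
R_j(x,M)\;=\;\min\bigl(\rho(x),\,|\lambda_j(x,P)|^{-1}\bigr)
\end{equation}
for every $j$ and every non-rigid point $x$.

\begin{thmintro}[cf.\ Theorem \ref{thm:affinoid}]\label{A}
Let $X$ be a connected affinoid domain of $\mathbb A^{1,\mathrm{an}}_K$.
\begin{enumerate}
\item Every differential module of rank $r$ over $\Os(X)$ has the same polygon as some monic polynomial of degree $r$ in $\Os(X)[T]$.
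\item For every such polynomial there is a large extension $K'/K$ over which it has the same polygon as some monic operator of order $r$ with coefficients in $\Os(X_{K'})$.
\end{enumerate}
\end{thmintro}

For equations with rational coefficients, the singularities can be prescribed as well.

\begin{thmintro}[cf.\ Theorem \ref{thm:rational}]\label{B}
Let $g\in K[z]$ be monic and let $d\ge\max(0,\deg g-1)$. Consider the monic operators and the monic polynomials whose $i$-th coefficient is of the form $b_i/g^i$, with $b_i$ a polynomial of degree $\le id$. After extension of $K$, each of these operators has the same polygon, on the whole line, as one of these polynomials, and conversely.
\end{thmintro}

Theorem \ref{A} turns the existence of an equation with prescribed radii into a question about piecewise affine functions on a tree (cf.\ Corollary \ref{cor:criterion}). The resulting criterion does not involve $p$. It also shows that the radii satisfy constraints of a non-local nature, which bear on the \emph{lengths} of the edges of the controlling graph. An example is given in Section \ref{sec:example}.

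The proofs have two ingredients. The first is a formula for the radii. For each power $q$ of $p$ we attach to $L$ an explicit determinant of size $q$,
\[
N_q(L)=\sum_{i=0}^rB_{i,q}(L)\,\xi^{q(r-i)},
\]
where $B_{i,q}$ is a universal polynomial over $\mathbb Z$ in the $a_j$ and their derivatives.

\begin{thmintro}[cf.\ Theorem \ref{thm:det}]\label{C}
Let $s>\omega/\rho(x)$. For all large $q$, uniformly in bounded algebraic families of operators, one has
\[
\max_i\,|B_{i,q}(L)(x)|^{1/q}s^{r-i}\;=\;\prod_{j=1}^r\max\bigl(s,\,\omega/R_j(x,L)\bigr).
\]
\end{thmintro}

Thus the $B_{i,q}$ behave like the $q$-th powers of the coefficients of the polynomial that we seek. They are not $q$-th powers, however, and linear relations among their $q$-th roots are not visible on them. The second ingredient (cf.\ Theorem \ref{thm:comparison}) shows that they nevertheless obey every inequality that Lagrange interpolation imposes on the coefficients of a polynomial. To prove this, we lift the interpolation points and their weights to Fontaine's ring $A=\mathrm W(\Os_{K^\flat})$. For the $p$-adic absolute value $|\cdot|_p$ of $A$, the lifted configuration has good reduction and all the weights are units, and there the inequalities follow from a count of zeros. They are expressed by equations of integral dependence with coefficients in $A$. They therefore descend to $K$, since Fontaine's map $\theta:A\to\Os_K$ satisfies $|\theta(a)|\le|a|_p$.

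We use the finiteness and harmonicity theorems quoted above, and do not reprove them. Two questions are not treated here: curves of positive genus, and the over-solvable radii other than the first (cf.\ Section \ref{sec:finalnotes}).

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:def} fixes notations and states the results that we quote. Section \ref{sec:det} proves the determinant formula, and Section \ref{sec:comp} the interpolation inequalities. In Section \ref{sec:rat} we match operators with polynomials, first at finitely many points and then on the whole line. In Section \ref{sec:aff} we remove apparent singularities and pass to affinoid domains.

\section{Definitions and notations}\label{sec:def}

\subsection{Fields, points and trees}
By a valued field we mean a complete extension of $\mathbb Q_p$, with $|p|=1/p$. Every valued field embeds in a large one. The letter $q$ always denotes a power of $p$. We set $\partial=d/dz$ and $\partial^{[m]}=\partial^m/m!$.

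Let $K$ be large. The non-rigid points of $\mathbb A^{1,\mathrm{an}}_K$ are the points $x=x_{c,\rho}$, with $c\in K$ and $\rho=\rho(x)>0$. They form a tree $\HH_K$, which we metrize by $\log\rho$. If $K'/K$ is large, then $\HH_K\subset\HH_{K'}$. The \emph{slope} of a function on an edge is taken with respect to $\log\rho$. Its \emph{Laplacian} at a point is the sum of its derivatives in the outgoing directions.

Let $X$ be a connected affinoid domain of the line, with Shilov boundary $\partial X$. A finite subtree $\Gamma\subset X\cap\HH_K$ is \emph{admissible} if it contains $\partial X$. In that case $X-\Gamma$ is a disjoint union of open disks. We always count the points of $\partial X$ among the vertices.

\subsection{Profiles}
Let $M$ be a differential module of rank $r$, or an operator of order $r$, over $\Hs(x)$, and let $t_x$ be a Dwork generic point for $x$. The \emph{spectral radius} $R_j(x,M)$ is the largest $R\le\rho(x)$ such that $M$ has $r-j+1$ independent solutions on $D^-(t_x,R)$. These numbers are unchanged by scalar extension and by duality \cite[\S\S2--3]{PP3}. In particular, a module has the same spectral radii as the operator attached to a cyclic vector.

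\begin{definition}
A \emph{profile} at $x$ is a sequence $\tau=(\tau_0=1,\tau_1,\dots,\tau_r)$ of positive numbers whose ratios $\sigma_j=\tau_j/\tau_{j-1}$ satisfy
\[
\sigma_1\ge\dots\ge\sigma_r\ge\sigma_{r+1}:=1/\rho(x).
\]
An index $i\in\{1,\dots,r\}$ is a \emph{break} if $\sigma_i>\sigma_{i+1}$. The profile of $M$ is given by $\sigma_j=1/R_j(x,M)$. The profile of a monic polynomial $P$ is given by $\sigma_j=\max(|\lambda_j(x,P)|,1/\rho(x))$.
\end{definition}

Thus \eqref{eq:same} says that $M$ and $P$ have the same profile at $x$. A profile is determined by the function $s\mapsto\prod_j\max(s,\sigma_j)$ on $s>1/\rho(x)$. The theory of Newton polygons gives the following.

\begin{lemma}\label{lem:newton}
The polynomial $T^r+a_1T^{r-1}+\dots+a_r$ has profile $\tau$ at $x$ if and only if $|a_i(x)|\le\tau_i$ for all $i$, with equality at the breaks.\qed
\end{lemma}

\subsection{Known results on the radii}\label{sec:known}
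Let $K$ be any valued field, $x=x_{0,1}$ and $F=\Hs(x)$. For $0<R\le1$, the formula $\|\sum f_k\partial^{[k]}\|_R=\max_k|f_k|R^{-k}$ defines a submultiplicative norm on $F\lr\partial$. The norm $\|\cdot\|_1$ is the operator norm on $F$.

\begin{theorem}[{\cite{Ro}, \cite{CD}; cf.\ \cite[\S3]{PP3}, \cite[Ch.~9--10]{Ke1}}]\label{thm:robba}
Let $L\in F\lr\partial$ be monic.
\begin{enumerate}
\item $L$ is a product of monic operators, each of which has all its radii equal. The radii of $L$ are those of the factors, counted with multiplicity.
\item If $L$ has no non-zero solution on $D^-(t_x,R)$, there is $Q\in F\lr\partial$ with $\|QL-1\|_R<1$.
\item If $\nabla=\partial-G$ is the companion system of $L$, then $\|\nabla^n\|_1^{1/n}\to\omega/R_1(x,L)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.9]{Pu1}, \cite[Theorem 11.3.2]{Ke1}}]\label{thm:variation}
Let $K$ be large, and let $\tau(x)$ be the profile of a differential module over $\Os(X)$.
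\begin{enumerate}
\item There is an admissible tree $\Gamma$ on which the $\log\tau_i$ are continuous, and affine on each edge, such that
\begin{equation}\label{eq:disk}
\sigma_j(y)=\max\bigl(\sigma_j(x),1/\rho(y)\bigr)\qquad(j=1,\dots,r)
\end{equation}
whenever $y$ lies in a component of $X-\Gamma$ with boundary $x$.
\item If $x\notin\partial X$ and $i$ is a break at $x$, the Laplacian of $\log\tau_i$ at $x$ is zero.
\item If $D^-(c,\rho_0)\subset X$, then $\log\tau_i(x_{c,\rho})$ is a convex function of $\log\rho$ for $\rho\le\rho_0$. It is non-decreasing near every $\rho$ such that $R_i(x_{c,\rho})<\rho$.
\end{enumerate}
\end{theorem}

\section{A determinant formula for the radii}\label{sec:det}

\subsection{The determinants $N_q$}
Let $L=\sum_{j=0}^ra_j\partial^{r-j}$, with $a_0=1$, have coefficients in a commutative differential ring $S$. Define an $S$-linear endomorphism $\Lambda$ of $S[\xi]$ by
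\begin{equation}\label{eq:Lambda}
\Lambda(\xi^k)=\sum_{j,m}(-1)^m\binom{k+r-j}{m}a_j^{(m)}\,\xi^{k+r-j-m}.
\end{equation}

\begin{definition}
Let $\Lambda_q$ be the $S[\xi^q]$-linear endomorphism of $S[\xi]$ that agrees with $\Lambda$ on the basis $1,\xi,\dots,\xi^{q-1}$. We set $N_q(L)=\det\Lambda_q\in S[\xi^q]$.
\end{definition}

We shall use the following fact twice. The determinant of multiplication by $f=\sum f_kw^k$ on $S[w]$, over $S[w^q]$, is $\prod_{\zeta^q=1}\sum_k\zeta^kf_kw^k$. This is a form of degree $q$ over $\mathbb Z$ in the terms $f_kw^k$, and
\begin{equation}\label{eq:norm}
\prod_{\zeta^q=1}\sum_k\zeta^kf_kw^k\;\equiv\;f^q\pmod p.
\end{equation}

\begin{lemma}\label{lem:shape}
One has $N_q(L)=\sum_{i=0}^rB_{i,q}(L)\xi^{q(r-i)}$ with $B_{0,q}=\pm1$. Here $B_{i,q}$ is a universal $\mathbb Z$-linear combination of monomials
\[
a_{j_1}^{(m_1)}\cdots a_{j_q}^{(m_q)},\qquad\textstyle\sum_k(j_k+m_k)=iq.
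\]
The part of $B_{i,q}$ that contains no derivatives is congruent to $a_i^q$ modulo $p$.
\end{lemma}

\begin{proof}
Give weight $1$ to $\xi$ and weight $j+m$ to $a_j^{(m)}$. Then $\Lambda_q$ raises weights by $r$, and its entries are linear in the $a_j^{(m)}$. If the derivatives are dropped, $\Lambda_q$ becomes multiplication by $\sum a_j\xi^{r-j}$, and \eqref{eq:norm} applies.
\end{proof}

For a polynomial in $\xi$ over $\Hs(x)$, we write $|\cdot|_{x,s}$ for the Gauss norm with $|\xi|=s$.

\begin{theorem}\label{thm:det}
Let $K$ be a valued field, let $x=x_{c,\rho}$ with $c\in K$ and $\rho\in|K^\times|$, and let $J\subset\,]\omega/\rho,\infty[$ be a compact interval. Let $L$ be a monic operator of order $r$ with coefficients in $\Hs(x)[u_1,\dots,u_n]$, $n\ge0$. There is $q_0$ with the following property. For $q\ge q_0$, $s\in J$, every valued field $K'/K$ and every $u\in K'^n$ with $|u|\le1$, the specialization $L_u$ satisfies:
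\begin{enumerate}
\item $|N_q(L_u)|_{x,s}=\prod_j\max(s,\omega/R_j(x,L_u))^q$;
\item there is a polynomial $H_q$ in $\xi$, with coefficients in the closure of the field $K'\bigl((z-c)^q\bigr)$, such that $|N_q(L_u)-H_q|_{x,s}<|N_q(L_u)|_{x,s}$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:lower} to \ref{sec:value}. By the homogeneity in Lemma \ref{lem:shape}, we may assume that $x=x_{0,1}$.

\subsection{A lower bound}\label{sec:lower}
Fix $K'$, $u$ and $s$. Let $F$ be the completion of $K'(z)$, and $\Fc$ that of $F(\xi)$ for $|\xi|=s$. Write $L_u=\sum a_j\partial^{r-j}$, and let
\[
U=\sum_ja_j\,(\xi+\partial)^{r-j}
\]
act on $\Fc$. By a \emph{constant} we mean a positive number independent of $K'$, $u$, $s\in J$ and $q$.

\begin{lemma}\label{lem:lower}
There is a constant $\gamma$ such that $|Uf|\ge\gamma|f|$ for all $f\in\Fc$.
\end{lemma}

\begin{proof}
We view $U$ as a differential operator at the Gauss point, over the ground field $\widehat{K'(\xi)}$. We claim that it has no non-zero solution on the generic disk.

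Suppose it has one. Let $\Omega$ be the completion of $K'(\xi_0,\dots,\xi_r)$ for the Gauss norm with $|\xi_k|=s$. Each substitution $\xi\mapsto\xi_k$ is a scalar extension. Hence there are non-zero analytic functions $f_0,\dots,f_r$ on a generic disk $D^-(t,1)$ over $\Omega$ such that the $e^{\xi_k(z-t)}f_k$ are solutions of $L_u$. These $r+1$ solutions are linearly dependent. But the ratio of two of the exponentials has radius of convergence $\omega/s<1$, so it is not meromorphic on the disk. The exponentials are therefore linearly independent over the meromorphic functions, a contradiction.

By Theorem \ref{thm:robba}(2) there is $Q\in\Fc\lr\partial$ with $\|QU-1\|_1<1$, so that $|Uf|\ge|f|/\|Q\|_1$. By density we may take $Q=e^{-1}Q_0$, with $e\in K[u,z,\xi]$ and $Q_0\in K[u,z,\xi]\lr\partial$. Now let $(u,s)$ vary in the product of the Berkovich unit polydisk with $J$. The numbers $|e|$, $\|Q_0\|_1$ and $\|Q_0U-e\|_1$ vary continuously, so one lower bound works on a neighborhood of the given point. The product is compact, and the lemma follows.
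\end{proof}

\subsection{Linear approximations}\label{sec:linear}
On $\Fc$ one has $\|\partial^{[m]}\|\le1$ and $\|\partial_\xi^m\|\le|m!|s^{-m}$. Since $s>\omega$, the numbers $m|m!|s^{-m}$ tend to $0$, uniformly on $J$. We may thus define bounded operators
\[
E=\sum_m\partial^{[m]}(-\partial_\xi)^m,\qquad
\Lambda=\sum_{j,m}(-\partial_\xi)^m\circ\bigl(\partial^{[m]}(a_j)\,\xi^{r-j}\bigr).
\]
The second extends \eqref{eq:Lambda}. The first has the bounded inverse $\sum\partial^{[m]}\partial_\xi^m$. The Leibniz rule gives $E(\xi+\partial)=\xi E$, and $Ea=\sum_m(-\partial_\xi)^m\partial^{[m]}(a)E$ for $a\in F$. Hence
\begin{equation}\label{eq:conj}
EU=\Lambda E.
\end{equation}

Let $\Fc^z_q$, $\Fc^\xi_q$ and $\Fc_q$ be the closures in $\Fc$ of $K'(z^q,\xi)$, $K'(z,\xi^q)$ and $K'(z^q,\xi^q)$. Over these fields, $\Fc$ has the orthogonal bases $(z^k)$, $(\xi^l)$ and $(z^k\xi^l)$ respectively, with $0\le k,l<q$. Let $U_q$, $\Lambda_q$ and $E_q$ be the maps that are linear over these three fields respectively, and that agree with $U$, $\Lambda$ and $E$ on these bases. Then $\det\Lambda_q=N_q(L_u)$. We set
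\[
H_q=\det U_q.
\]
It is a polynomial in $\xi$ with coefficients in the closure of $K'(z^q)$.

\begin{lemma}\label{lem:almost}
There is a constant $C$ such that $\|U-U_q\|$, $\|\Lambda-\Lambda_q\|$ and $\|E-E_q\|$ are at most $C|q|$.
\end{lemma}

\begin{proof}
For $f\in\Fc^z_q$ one has $|\partial f|\le|q||f|$. Hence $|\partial^{[l]}f|=|l^{-1}\partial^{[l-1]}\partial f|\le l|q||f|$ for $l\ge1$, and $\|[\partial^{[m]},f]\|\le m|q||f|$. In the same way, $\|[\partial_\xi^m,f]\|\le m|m!|s^{-m}|q||f|$ for $f\in\Fc_q^\xi$. So each of the three operators commutes with the elements $f$ of its field up to an error $C|q||f|$. It remains to expand in the orthogonal bases.
\end{proof}

Write $f\sim f'$ if $|f-f'|<|f|$. If two linear maps satisfy $\|\Phi-\Phi'\|\,\|\Phi^{-1}\|<1$, then $\det\Phi\sim\det\Phi'$. By Lemmas \ref{lem:lower} and \ref{lem:almost}, once $q$ exceeds a constant, $U_q$ and $E_q$ are invertible and their inverses are bounded by a constant. We draw three consequences, for $q$ larger than a constant.

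\emph{(a) One has $N_q(L_u)\sim H_q$.} By \eqref{eq:conj}, the maps $E_qU_q$ and $\Lambda_qE_q$ differ by $O(|q|)$. Taking determinants over $\Fc_q$, we see that the norms to $\Fc_q$ of $H_q$ and of $N_q(L_u)$ are equivalent. By \eqref{eq:norm}, $H_q^q\sim N_q(L_u)^q$. As the residue characteristic is $p$, the claim follows. This proves item (2) of the theorem.

\emph{(b) The number $\Delta_s(L_u):=|H_q|^{1/q}$ does not depend on $q$.} Let $q'\ge q$. Both $U_q$ and $U_{q'}$ are linear over $\Fc^z_{q'}$, and they differ by $O(|q|)$. So $H_{q'}$ is equivalent to the norm of $H_q$, whose absolute value is $|H_q|^{q'/q}$.

\emph{(c) On monic operators over $F$, the function $\Delta_s$ is multiplicative, and it is locally constant, uniformly for $s\in J$.} Indeed, $(UU')_q$ and $U_qU'_q$ differ by $O(|q|)$. Moreover, if $\|U-U'\|<\gamma$, then $\det U_q\sim\det U'_q$.

\subsection{The value of the determinant}\label{sec:value}
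It remains to prove that $\Delta_s(L)=\prod_j\max(s,\omega/R_j)$ for every monic $L\in F\lr\partial$ and every $s>\omega$. By (c) and Theorem \ref{thm:robba}(1), we may assume that all the radii have the same value $R$. Set $s_0=\omega/R$. By (b), $\log\Delta_s$ is a convex function of $\log s$, and so it is continuous.

Suppose that some $Q\in F\lr\partial[\xi,\xi^{-1}]$ satisfies $\|QU-1\|<1$ for all $s$ in a compact interval. Define $Q_q$ in the same way as $U_q$. For large $q$ we get $|\det Q_q|_{x,s}\,|H_q|_{x,s}=1$ on this interval. Both factors are log-convex, so $\log\Delta_s$ is affine there. If $Q$ is polynomial in $\xi$, both factors are non-decreasing, so $\Delta_s$ is constant there.

Take first an interval in $]s_0,\infty[$. The vector $\mathbf f=((\xi+\partial)^kf)_{0\le k<r}$ satisfies $(\xi+\nabla)\mathbf f=(0,\dots,0,Uf)$. By Theorem \ref{thm:robba}(3), we may take for $Q$ the $(1,r)$ entry of $\sum_{k<k_0}(-\nabla)^k\xi^{-k-1}$, with $k_0$ large. So $\log\Delta_s$ is affine on $]s_0,\infty[$. For very large $s$ one has $\|\xi^{-r}U-1\|<1$. Hence $\Delta_s=s^r$ for all $s>s_0$.

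Take next an interval in $]\omega,s_0[$, with upper end $s_1$, and set $R'=\omega/s_1\in\,]R,1[$. Theorem \ref{thm:robba}(2) gives $Q_0\in F\lr\partial$ with $\|Q_0L-1\|_{R'}<1$. For $s\le s_1$ one has $|\xi^m/m!|\le R'^{-m}$, and so $\|(\xi+\partial)^k/k!\|\le R'^{-k}$. We may then take for $Q$ the operator obtained from $Q_0$ by substituting $\xi+\partial$ for $\partial$. So $\Delta_s$ is constant on $]\omega,s_0[$, and its value is $s_0^r$ by continuity. This completes the proof of Theorem \ref{thm:det}.\qed

\begin{corollary}\label{cor:cont}
The spectral radii at $x$ of a monic operator depend continuously on its coefficients in $\Hs(x)$.
\end{corollary}

\begin{proof}
This follows from (c) and the formula for $\Delta_s$.
\end{proof}

\subsection{Notes}
Modulo $p$, the polynomial $N_p(L)$ is the reduced norm, or $p$-determinant, of $L$. It computes the characteristic polynomial of the $p$-curvature \cite{Ko,BCS}, and the possibility of evaluating it in two different splittings is exploited in \cite{BCS}. The map $U_q$ is a form of the Frobenius push-forward used in \cite{CD,Ke1,Pu2}. Item (2) of Theorem \ref{thm:det} is related to the refined radii of Xiao \cite{Xi}. Twisting by exponentials is also the basis of Azzouz's study of the spectrum of a connection \cite{Az}.

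\section{Interpolation inequalities}\label{sec:comp}

\subsection{Systems of nodes}\label{sec:nodes}

\begin{setting}\label{setting}
From now on $K$ is large. In Sections \ref{sec:comp} and \ref{sec:rat} we fix a monic $g\in K[z]$ and an integer $d\ge\max(0,\deg g-1)$. We set
\[
V_i=\{b/g^i\;:\;b\in K[z],\ \deg b\le id\},\qquad V=V_1\oplus\dots\oplus V_r,
\]
and we regard $V$ as an affine space. A point $a=(a_i)$ of $V$, with values in any extension of $K$, defines
\[
L_a=\partial^r+\sum a_i\partial^{r-i},\qquad P_a=T^r+\sum a_iT^{r-i}.
\]
\end{setting}

Since $V_iV_j\subset V_{i+j}$ and $\partial V_j\subset V_{j+1}$, Lemma \ref{lem:shape} gives $B_{i,q}(L_a)\in V_{iq}$.

Let $\Sigma\subset\HH_K$ be a non-empty finite set, with a profile $\tau(x)$ at each $x\in\Sigma$. For each $x\in\Sigma$ choose $rd+2$ open disks with boundary $x$ that contain no point of $\Sigma$ and no root of $g$. All these disks are pairwise disjoint. Choose a $K$-point in each of them, and let $Y$ be the set of these points. For $y\in Y$, we denote by $x_y\in\Sigma$ the boundary of its disk, and we set $\tau_i(y)=\tau_i(x_y)$ and $\rho(y)=\rho(x_y)$. If $f$ has poles only at roots of $g$ and at infinity, then
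\begin{equation}\label{eq:max}
|f(y)|\le|f(x_y)|.
\end{equation}

A subset $Z_i\subset Y$ with $id+1$ elements defines the Lagrange basis of $V_i$:
\[
\ell_{i,w}(z)=\frac{g(w)^i}{g(z)^i}\prod_{w'\in Z_i-\{w\}}\frac{z-w'}{w-w'}\qquad(w\in Z_i).
\]
If $y\in Y-Z_i$, then $|\ell_{i,w}(y)|=|\ell_{i,w}(x_y)|$. Every $x\in\Sigma$ is of the form $x_y$ for such a $y$. We set
\[
m_i(x)=\max_{w\in Z_i}\tau_i(w)\,|\ell_{i,w}(x)|.
\]

\begin{definition}
The family $Z=(Z_1,\dots,Z_r)$ is a \emph{system of nodes} for $\tau$ if $m_i(x)\le\tau_i(x)$ for all $i$ and all $x\in\Sigma$. We say that $Z$ is \emph{extremal} if each $Z_i$ maximizes the quantity
\[
\prod_{\{w,w'\}\subset Z_i}|w-w'|\;\prod_{w\in Z_i}\bigl(\tau_i(w)|g(w)|^i\bigr)^{-1}.
\]
\end{definition}

\begin{lemma}\label{lem:fekete}
An extremal family is a system of nodes. If moreover $m_i(x)=\tau_i(x)$, there is an extremal family $Z'$ such that $Z'_i$ contains a point $y$ with $x_y=x$.
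\end{lemma}

\begin{proof}
Replacing $w\in Z_i$ by $y\in Y-Z_i$ multiplies the quantity above by $\tau_i(w)|\ell_{i,w}(x_y)|/\tau_i(x_y)$. Both claims follow.
\end{proof}

Let $\BB(\tau)\subset V^{\mathrm{an}}$ be defined by the inequalities $|a_i(x)|\le\tau_i(x)$, for all $i$ and all $x\in\Sigma$. If $Z$ is a system of nodes, then \eqref{eq:max} and the formula $a_i=\sum_wa_i(w)\ell_{i,w}$ show that $\BB(\tau)$ is the polydisk $|a_i(w)|\le\tau_i(w)$, $w\in Z_i$. Moreover, $m_i(x)$ is the maximum of $|a_i(x)|$ on $\BB(\tau)$.

The next theorem is the central step of the paper. It says that the determinants obey the same principle: bounds at the nodes imply bounds on $\Sigma$.

\begin{theorem}\label{thm:comparison}
Let $Z$ be a system of nodes for $\tau$, and let $\omega<s\le1$. For all large $q$ the following hold.
\begin{enumerate}
\item The morphism $V\to\mathbb A^{\dim V}$ with coordinates $B_{i,q}(L_a)(w)$, for $1\le i\le r$ and $w\in Z_i$, is finite and faithfully flat.
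\item Let $K'/K$ be a valued field, and let $a\in V(K')$ satisfy
\[
|B_{i,q}(L_a)(w)|\le\bigl(s^i\tau_i(w)\bigr)^q\qquad(1\le i\le r,\ w\in Z_i).
\]
Then $a$ lies in $\BB(\tau)$, and
\[
|B_{i,q}(L_a)(x)|\le\bigl(s^i\tau_i(x)\bigr)^q\qquad(1\le i\le r,\ x\in\Sigma).
\]
\end{enumerate}
\end{theorem}

\subsection{Lifting to Fontaine's ring}
Let $K^\flat$ be the tilt of $K$, and let $A=\mathrm W(\Os_{K^\flat})$. This is a local ring. Fontaine's map $\theta:A\to\Os_K$ is a surjective local homomorphism, and $|\theta([\alpha])|=|\alpha|$ \cite{Fo}. It extends to the ring $A'$ obtained from $A$ by inverting the non-zero Teichm\"uller elements.

Let $\Kc=\mathrm W(K^\flat)[1/p]$, with its $p$-adic absolute value $|\cdot|_p$. It is a valued field, and $A'$ is contained in its ring of integers. Since $A\cap p^n\mathrm W(K^\flat)=p^nA$, we have
\begin{equation}\label{eq:theta}
|\theta(a)|\le|a|_p\qquad(a\in A).
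\end{equation}

Let $\Mf\subset A'$ be the group of products of a unit of $A$ and an element $[\alpha]$, $\alpha\in K^{\flat\times}$. Every element of $K^\times$ lifts to $\Mf$. For $\mu\in\Mf$,
\begin{equation}\label{eq:monomial}
|\mu|_p=1,\qquad\text{and}\qquad\mu\in A\iff|\theta(\mu)|\le1.
\end{equation}

\begin{lemma}\label{lem:lift}
Every finite subset of $K$ lifts to a subset of $A'$ in which the difference of any two distinct elements lies in $\Mf$.
\end{lemma}

\begin{proof}
We add the points one at a time. Let $y$ be the new point and $y_0$ a nearest one among the previous points. Set $\tilde y=\tilde y_0+\mu$, where $\mu\in\Mf$ lifts $y-y_0$. For another previous point $y_1$, we have $\tilde y-\tilde y_1=\mu+\nu$ with $\nu\in\Mf$. By the choice of $y_0$, $|\theta(\mu+\nu)|=\max(|\theta\mu|,|\theta\nu|)$. Divide $\mu+\nu$ by whichever of $\mu,\nu$ has the larger image. The quotient lies in $A$ and its image is a unit, so it is a unit of $A$.
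\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}
Apply Lemma \ref{lem:lift} to the union of $Y$ and of the roots of $g$. This gives lifts $\tilde y$, $\tilde g$ and $\tilde\ell_{i,w}$. For $y\in Y$, choose $\tilde\rho(y)$ and $\tilde\tau_i(y)$ in $\Mf$ whose images have absolute values $\rho(y)$ and $\tau_i(y)$, with $\tilde\tau_0=1$. Introduce variables $u=(u_{i,w})_{w\in Z_i}$, and set
\[
\tilde a_i=\sum_{w\in Z_i}u_{i,w}\,\tilde\tau_i(w)\,\tilde\ell_{i,w},\qquad\tilde B_i=B_{i,q}(L_{\tilde a}).
\]
After applying $\theta$, the $u_{i,w}$ become coordinates on $V$, in which $\BB(\tau)$ is the unit polydisk.

\medskip
\noindent\textbf{Step 1. Integrality over $A$.} Fix $y\in Y$, drop it from the notation for $\tau$ and $\rho$, and put $z=\tilde y+\tilde\rho v$. For any other lifted point $\tilde y'$, \eqref{eq:monomial} gives $z-\tilde y'=(\tilde y-\tilde y')(1+\mu v)$ with $\mu\in A$. Hence $\tilde\tau_j(w)\tilde\ell_{j,w}$ is the product of a series in $A[[v]]$ and an element of $\Mf$. The image of the latter has absolute value $\tau_j(w)|\ell_{j,w}(x_y)|\le\tau_j$. It follows that
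\[
\tilde a_j^{(m)}\in\tilde\tau_j\,\tilde\rho^{-m}A[u][[v]].
\]
Since $\tau$ is a profile, $\tau_j\rho^{-m}\le\tau_i\sigma_i^{\,j+m-i}$. For each monomial of Lemma \ref{lem:shape} we thus have $\prod_k\tau_{j_k}\rho^{-m_k}\le\tau_i^q$. By \eqref{eq:monomial} each such monomial lies in $\tilde\tau_i^{\,q}A[u][[v]]$, and in particular
\begin{equation}\label{eq:integral}
\tilde B_i/\tilde\tau_i(y)^q\in A[u][[v]].
\end{equation}

\noindent\textbf{Step 2. Finiteness.} For $w\in Z_i$, set $\beta_{i,w}=\tilde B_i(\tilde w)/\tilde\tau_i(w)^q\in A[u]$. Give degree $j$ to the variables $u_{j,w}$. We have $\tilde a_i(\tilde w)=\tilde\tau_i(w)u_{i,w}$. By Lemma \ref{lem:shape} and Step 1, $\beta_{i,w}$ has degree $iq$, and its homogeneous part of that degree is congruent to $u_{i,w}^q$ modulo $pA[u]$.

Consider the products $u^k\beta^l$, where all the entries of the multi-index $k$ are less than $q$. In bounded degree, the matrix that expresses them in terms of the monomials $u^{k+ql}$ is block triangular, and its diagonal blocks are congruent to the identity modulo $p$. As $A$ is local, it is invertible. So the $\beta_{i,w}$ are algebraically independent, and $A[u]$ is free of finite rank over $A[\beta]$. Applying $\theta$ gives item (1).

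\medskip
\noindent\textbf{Step 3. The estimate over $\Kc$.} Let $\Kc'/\Kc$ be a valued field, and give $u$ a value in $\Kc'$ such that $|\beta_{i,w}(u)|_p\le s^{iq}$ for all $i$ and $w$. We claim that, if $q$ exceeds a bound independent of $\Kc'$ and $u$, the Gauss norms satisfy
\begin{equation}\label{eq:vertical}
|\tilde B_i(x_{0,1})|_p\le s^{iq}\qquad(1\le i\le r).
\end{equation}

The $u_{i,w}$ are integral over $A[\beta]$ and $s\le1$, so $|u|_p\le1$. By \eqref{eq:monomial}, the lifted points are integers of $\Kc$ with distinct reductions, and the $\tilde\tau_i(w)$ are units. So the $\tilde a_j$ have Gauss norm at most $1$, and the number
\[
s'=\max_{1\le i\le r}|\tilde B_i(x_{0,1})|_p^{1/(iq)}
\]
is at most $1$. Suppose that $s'>s$, and let $i$ achieve the maximum.

We apply Theorem \ref{thm:det}(2) to the family $L_{\tilde a}$ over $\Kc$, with $J=[s,1]$. The term $\tilde B_i\xi^{q(r-i)}$ is dominant for $|\xi|=s'$. So, after normalization by a scalar, the reduction of $\tilde B_i$ is a non-zero rational function of $z^q$. Its product with the reduction of $\tilde g^{iq}$ is then a non-zero polynomial in $z^q$, of degree at most $iqd$ in $z$. Such a polynomial has at most $id$ distinct roots. But it vanishes at the reductions of the $id+1$ points $\tilde w$, $w\in Z_i$, because $|\tilde B_i(\tilde w)|_p\le s^{iq}<s'^{\,iq}$. This contradiction proves \eqref{eq:vertical}.

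\medskip
\noindent\textbf{Step 4. Descent to $K$.} Let $\Phi\in A[u]$ be one of the coefficients of the series \eqref{eq:integral}. Let $\chi(T)=T^n+\chi_1T^{n-1}+\dots+\chi_n$, with $\chi_k\in A[\beta]$, be the characteristic polynomial of multiplication by $\Phi$ on $A[u]$.

Endow $\Kc[\beta]$ with the Gauss norm for which $|\beta_{j,w}|=s^{jq}$, and embed it in an algebraically closed valued field. The roots of $\chi$ in that field are values of $\Phi$ at points $u$ to which Step 3 applies. The residue disk of $\tilde y$ contains no pole of $\tilde B_i$, and $\tilde\rho$, $\tilde\tau_i$ are units. By \eqref{eq:vertical}, these roots have absolute value at most $s^{iq}$. So the Gauss norm of $\chi_k$ is at most $s^{iqk}$.

The coefficients of $\chi_k$ lie in $A$. By \eqref{eq:theta}, the polynomial $\theta(\chi_k)\in K[\beta]$ satisfies the same bound, for the Gauss norm with the same radii. Now let $a\in V(K')$ be as in item (2). Then $\theta(\Phi)(a)$ is a root of a monic polynomial whose $k$-th coefficient is bounded by $s^{iqk}$. Hence $|\theta(\Phi)(a)|\le s^{iq}$. As this holds for all the coefficients of the series, $|B_{i,q}(L_a)(x_y)|\le(s^i\tau_i(y))^q$. Finally $a\in\BB(\tau)$, again because the $u_{i,w}$ are integral over $A[\beta]$.\qed

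\section{Equations with rational coefficients}\label{sec:rat}

We keep Setting \ref{setting}, and $\Sigma\subset\HH_K$ is a non-empty finite set.

\subsection{From operators to polynomials}

\begin{proposition}\label{prop:direct}
For every $a\in V(K)$ there is $b\in V(K)$ such that $P_b$ and $L_a$ have the same profile at every point of $\Sigma$.
\end{proposition}

\begin{proof}
Let $\tau$ be the profile of $L_a$, and let $Z$ be extremal for $\tau$. Let $x\in\Sigma$ and $\omega<s\le1$. Theorem \ref{thm:det}(1), applied with $|\xi|=s\sigma_j(x)$, gives for large $q$
\begin{equation}\label{eq:upper}
|B_{j,q}(L_a)(x)|\le\bigl(s^j\tau_j(x)\bigr)^q.
\end{equation}
If $i$ is a break at $x$, we apply it on an interval inside $]\omega\sigma_{i+1},\omega\sigma_i[$. There the right-hand side is a monomial in $|\xi|$ of degree $q(r-i)$. We obtain, for large $q$,
\begin{equation}\label{eq:exact}
|B_{i,q}(L_a)(x)|=\bigl(\omega^i\tau_i(x)\bigr)^q.
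\end{equation}

We claim that $m_i(x)=\tau_i(x)$ whenever $i$ is a break at $x$. Suppose that $m_i(x)<\tau_i(x)$. By \eqref{eq:max}, no $w\in Z_i$ has $x_w=x$. Define $\tau'$ by lowering the single number $\tau_i(x)$ slightly. Since $i$ is a break, $\tau'(x)$ is still a profile. The weights at the nodes have not changed, so $Z$ is a system of nodes for $\tau'$. By \eqref{eq:max} and \eqref{eq:upper}, Theorem \ref{thm:comparison}(2) applies to $\tau'$. Together with \eqref{eq:exact}, it gives $\omega^i\tau_i(x)\le s^i\tau'_i(x)$. This is false when $s$ is close to $\omega$, and the claim follows.

For each break $i$ at a point $x\in\Sigma$, the condition $|b_i(x)|<\tau_i(x)$ therefore defines a proper linear subspace of the reduction of the polydisk $\BB(\tau)$. The residue field is infinite, so some $K$-point $b$ of $\BB(\tau)$ avoids all these subspaces. We conclude by Lemma \ref{lem:newton}.
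\end{proof}

\subsection{From polynomials to operators}
For $a\in V^{\mathrm{an}}$, $x\in\HH_K$ and $t>\omega/\rho(x)$, set
\[
\Delta_{x,t}(a)=\prod_j\max\bigl(t,\omega/R_j(x,L_a)\bigr),
\]
where the radii are computed over $\Hs(a)$. By Theorem \ref{thm:det}(1), this is a continuous function of $a$.

\begin{proposition}\label{prop:converse}
Let $b\in V(K)$, and let $\tau$ be the profile of $P_b$ on $\Sigma$. There is a point $a\in\BB(\tau)$ such that $L_a$ has profile $\tau$ on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\omega<s\le1$, and let $q$ be so large that Theorem \ref{thm:comparison} holds for all the extremal families. Let $\mathcal U\subset V^{\mathrm{an}}$ be defined by
\[
|B_{i,q}(L_a)(x)|\le\bigl(s^i\tau_i(x)\bigr)^q\qquad(1\le i\le r,\ x\in\Sigma).
\]
For every extremal family, \eqref{eq:max} and Theorem \ref{thm:comparison} show that $\mathcal U$ is the inverse image of a polydisk by a finite, faithfully flat morphism. So $\mathcal U$ is a non-empty affinoid domain, contained in $\BB(\tau)$. The sup-norm of a function on $\mathcal U$ is computed from its characteristic polynomial, so it is attained over the Gauss point of the polydisk. Hence the Shilov boundary of $\mathcal U$ lies over that point (cf.\ \cite[\S2.4]{Ber}).

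Let $a$ be a point of this Shilov boundary. Then $|B_{i,q}(L_a)(w)|=(s^i\tau_i(w))^q$ for every extremal family $Z$ and every $w\in Z_i$. Let $i$ be a break at $x\in\Sigma$. As $b\in\BB(\tau)$ and $|b_i(x)|=\tau_i(x)$, we have $m_i(x)=\tau_i(x)$. By Lemma \ref{lem:fekete} and \eqref{eq:max}, it follows that $|B_{i,q}(L_a)(x)|=(s^i\tau_i(x))^q$. Therefore
\[
|N_q(L_a)|_{x,t}=\prod_j\max\bigl(t,s\sigma_j(x)\bigr)^q\qquad(x\in\Sigma,\ t\ge s/\rho(x)).
\]

Now let $s_n$ decrease to $\omega$. For each $n$, take $q$ so large that, in addition, Theorem \ref{thm:det} holds on all of $\BB(\tau)$, at each $x\in\Sigma$, for the interval $[s_n/\rho(x),n/\rho(x)]$. We obtain points $a_n\in\BB(\tau)$ with $\Delta_{x,t}(a_n)=\prod_j\max(t,s_n\sigma_j(x))$ on these intervals. Since $\BB(\tau)$ is compact, the sequence has a cluster point $a$. It satisfies $\Delta_{x,t}(a)=\prod_j\max(t,\omega\sigma_j(x))$ for all $t>\omega/\rho(x)$, as required.
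\end{proof}

\subsection{Passing to the whole line}

\begin{lemma}\label{lem:disk}
Let $a\in V(K)$, and let $\tau$ be the profile of $P_a$ or of $L_a$. Let $D$ be an open disk with boundary $x$ that contains no root of $g$. For each break $i$ at $x$, the derivative of $\log\tau_i$ at $x$ in the direction of $D$ is $\le0$. If all these derivatives vanish, then \eqref{eq:disk} holds on $D$.
\end{lemma}

\begin{proof}
Consider first $P_a$. Near $x$ we have $\tau_i=|a_i|$, and the first claim is the maximum principle. If the derivatives vanish, then $|a_i|$ is constant on $D$ for each break $i$, while the other $|a_j|$ can only decrease. So the roots larger than $1/\rho(x)$ keep their absolute values on $D$, and the others remain at most $1/\rho(x)$. This gives \eqref{eq:disk}.

For $L_a$, let $y\in D$, and let $x'$ be a point of $]x,y]$ close to $x$. By Proposition \ref{prop:direct}, some $P_b$ has the profile of $L_a$ at $x$, $x'$ and $y$. For a break $i$ at $x$ we get $\tau_i(x')=|b_i(x')|\le|b_i(x)|=\tau_i(x)$. In case of equality, $|b_i|$ is constant on $D$. So both claims follow from the case of $P_b$.
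\end{proof}

\begin{theorem}\label{thm:rational}
Let $a\in V(K)$. There are a large extension $K'/K$ and points $a',a''\in V(K')$ such that $L_a$ has the same profile as $P_{a'}$, and $P_a$ has the same profile as $L_{a''}$, at every point of $\HH_{K'}$.
\end{theorem}

\begin{proof}
Let $\tau$ be the profile of the given object, either $L_a$ or $P_a$. For each non-empty finite $\Sigma\subset\HH_K$, consider the points of $\BB(\tau_{|\Sigma})$ at which the object of the other kind has profile $\tau$ on $\Sigma$. They form a compact set, which decreases as $\Sigma$ grows. It is non-empty by Propositions \ref{prop:direct} and \ref{prop:converse}. A point common to all these sets gives an object of the other kind, over a large field $K'$, whose profile $\tau'$ agrees with $\tau$ on $\HH_K$.

Since $K$ is spherically complete, each point of $\HH_{K'}-\HH_K$ lies in a generic disk $D$ of some $x\in\HH_K$. On such a disk $\tau$ satisfies \eqref{eq:disk}, because it comes from an object defined over $K$. Let $i$ be a break at $x$. Both $\log\tau_i$ and $\log\tau'_i$ have Laplacian zero at $x$. This is clear for the polynomial, and it is Theorem \ref{thm:variation}(2) for the operator. The two functions have the same derivatives in the directions contained in $\HH_K$. So the derivatives of $\log\tau'_i$ in the directions of the generic disks add up to zero. By Lemma \ref{lem:disk}, applied over $K'$, they all vanish, and $\tau'$ satisfies \eqref{eq:disk} on $D$. Hence $\tau'=\tau$ on $D$.
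\end{proof}

\section{Differential modules on affinoid domains}\label{sec:aff}

Let $X$ be a connected affinoid domain of $\mathbb A^{1,\mathrm{an}}_K$. The ring $\Os(X)$ is principal, so a differential module over it is given by a matrix.

\subsection{Functions on trees}
For an admissible tree $\Gamma$, let $\Sc(\Gamma)$ be the set of continuous, piecewise affine functions on $\Gamma$ with integer slopes, whose Laplacian on $\Gamma$ is $\ge0$ outside $\partial X$. This set is stable under maxima. It contains $\log|f|$ for every non-zero $f\in\Os(X)$.

\begin{lemma}\label{lem:trop}
Every $h\in\Sc(\Gamma)$ is the restriction of $\log|f|$, for a rational function $f$ without poles on $X$. One can choose $f$ so that each of its zeros in $X$ retracts to a point of $\Gamma-\partial X$ where $h$ has positive Laplacian.
\end{lemma}

\begin{proof}
The Laplacian of $h$ is a divisor $\sum n_x[x]$ of degree zero on $\Gamma$. For each $x$ choose $c_x\in\mathbb P^1(K)$ retracting to $x$, with $c_x\notin X$ if $x\in\partial X$. Take for $f$ a suitable scalar multiple of a function with divisor $\sum n_x[c_x]$.
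\end{proof}

\begin{definition}\label{def:realizable}
Let $\tau$ be a family of profiles on $\Gamma$ such that the $\log\tau_i$ are continuous and piecewise affine. We extend it to $X\cap\HH_K$ by \eqref{eq:disk}. We say that $\tau$ is \emph{realizable} if for each $i$ there is $h_i\in\Sc(\Gamma)$ such that
\begin{enumerate}
\item $h_i\le\log\tau_i$, with equality wherever $i$ is a break;
\item $h_i$ has Laplacian zero at the points of $\Gamma-\partial X$ where $i$ is a break.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:realizable}
A realizable family is the profile on $X$ of a monic polynomial in $\Os(X)[T]$.
\end{lemma}

\begin{proof}
Lift $h_i$ to a function $a_i$ by Lemma \ref{lem:trop}. By Lemma \ref{lem:newton}, the polynomial $T^r+\sum a_iT^{r-i}$ has profile $\tau$ on $\Gamma$. If $i$ is a break at $x\in\Gamma$, then $a_i$ has no zero in the components of $X-\Gamma$ with boundary $x$. As in Lemma \ref{lem:disk}, the profile of the polynomial satisfies \eqref{eq:disk} on them.
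\end{proof}

\subsection{Removal of apparent singularities}

\begin{proposition}\label{prop:poles}
Let $M$ be given by a matrix of rational functions without poles on $X$, and let $\Sigma\subset X\cap\HH_K$ be finite. There is a monic polynomial in $\Os(X)[T]$ with the same profile as $M$ on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\tau$ be the profile of $M$. A cyclic vector over $K(z)$ gives an operator $L_a$, for suitable $g$ and $d$. The polynomial $g$ may have roots in $X$, but $M$ is trivial near each of them. We may therefore choose a tree $\Gamma$ as in Theorem \ref{thm:variation}(1) such that each of these roots lies in a component of $X-\Gamma$ whose boundary is a vertex with $R_1=\rho$. We may also assume that $\Sigma$ is the set of vertices of $\Gamma$. Let $P_b$ be given by Proposition \ref{prop:direct}. We fix $i$ and modify $b_i$. Set $\psi=\log\tau_{i-1}$.

\medskip
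\noindent\textbf{Step 1. A smaller tree.} Remove from $\Gamma$ the edges that lie outside the convex hull of $\partial X$ and on which $\psi$ has negative slope. By the convexity in Theorem \ref{thm:variation}(3), every edge below a removed edge is also removed. So what remains is an admissible tree $\Gamma'$. By the same theorem, $R_{i-1}=\rho$ on the removed edges. There, consequently, $R_i=\rho$, the index $i$ is not a break, and $\tau_i=\tau_{i-1}/\rho$ decreases as $\rho$ grows.

We claim that the Laplacian of $\psi$ on $\Gamma'$ is $\ge0$ at each $x\notin\partial X$. If $x$ is an end point of $\Gamma'$, this holds by construction. Otherwise $-\log\rho$ has Laplacian $\ge0$ on $\Gamma'$ at $x$. So does $\log\tau_k$ for each break $k$ at $x$, by items (2) and (3) of Theorem \ref{thm:variation}. Let us count $0$ among the breaks. If $i-1$ lies between two consecutive breaks $k$ and $k'$, then $\psi$ is bounded below by a convex combination of $\log\tau_k$ and $\log\tau_{k'}$. If $i-1$ lies beyond the last break $k$, then $\psi\ge\log\tau_k-(i-1-k)\log\rho$. In both cases there is equality at $x$, and the claim follows.

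\medskip
\noindent\textbf{Step 2. Rounding.} At a point outside $\partial X$, the claim says that the slope of $\psi$ on the upper edge is at least the sum of its slopes on the lower edges. This property survives when each slope is replaced by its floor. By Lemma \ref{lem:trop} there is a rational function $f\in\Os(X)$ such that all the slopes of $\log|f|-\psi$ on $\Gamma'$ lie in $]-1,0]$.

\medskip
\noindent\textbf{Step 3. Correction.} Let $D=D^-(c,\rho_D)$ be a component of $X-\Gamma'$ that contains a pole of $b_i$. Its boundary $x_D$ lies in $\Sigma$, and $R_i(x_D)=\rho_D$. Hence $|b_i(x_D)|\le\tau_{i-1}(x_D)/\rho_D$. Let $\pi_D$ be the sum of the polar parts of $b_i/f$ at the points of $D$. By the Mittag-Leffler theorem, for $y\in\Gamma'$,
\[
|\pi_D(y)|\le\frac{|b_i(x_D)|}{|f(x_D)|}\cdot\frac{\rho_D}{|(z-c)(y)|}\le\frac{\tau_{i-1}(x_D)}{|f(x_D)|\,|(z-c)(y)|}.
\]
The path from $x_D$ to $y$ goes up to the radius $|(z-c)(y)|$, and then down to $\rho(y)$. On the way up, $|f|/\tau_{i-1}$ does not increase. On the way down, it is multiplied by at most $|(z-c)(y)|/\rho(y)$. Therefore
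\[
|(f\pi_D)(y)|\le\tau_{i-1}(y)/\rho(y)\le\tau_i(y),
\]
and the last inequality is strict if $i$ is a break at $y$.

The function $b'_i=b_i-f\sum_D\pi_D$ has no pole on $X$. It satisfies the conditions of Lemma \ref{lem:newton} on $\Sigma\cap\Gamma'$. It also satisfies them on the rest of $\Sigma$, by the maximum principle and Step 1.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:affinoid}
\begin{enumerate}
\item Every differential module of rank $r$ over $\Os(X)$ has the same profile, on $X\cap\HH_K$, as a monic polynomial of degree $r$ in $\Os(X)[T]$.
\item For every such polynomial $P$ there are a large extension $K'/K$ and a monic operator over $\Os(X_{K'})$ with the same profile as $P$ on $X_{K'}\cap\HH_{K'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\tau$ be the profile of the module, and let $\Gamma$ be as in Theorem \ref{thm:variation}(1). By Lemma \ref{lem:realizable}, it is enough to show that $\tau$ is realizable. Let $\Sigma$ consist of the vertices of $\Gamma$ and of the midpoints of its edges.

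Write the matrix of the module as a limit of matrices of rational functions without poles on $X$. At a point of $\Sigma$, a cyclic vector remains cyclic for the approximations, and the associated operators converge. By Corollary \ref{cor:cont}, the profiles of the approximations converge to $\tau$ on $\Sigma$.

Fix $i$, and let $b_n\in\Os(X)$ be the $i$-th coefficient of the polynomial that Proposition \ref{prop:poles} attaches to the $n$-th approximation. For suitable $\varepsilon_n\to0$, the function $\log|b_n|-\varepsilon_n$ is at most $\log\tau_i$ on $\Sigma$. By convexity on the edges, the same holds on all of $\Gamma$. It tends to $\log\tau_i$ at the points of $\Sigma$ where $i$ is a break.

If $C$ is large, and then $k\in\mathbb N$ is large, the function
\[
\varphi=\max\Bigl(-C,\ \max_{x\in\partial X}\bigl(\log\tau_i(x)-k\operatorname{dist}(\cdot,x)\bigr)\Bigr)
\]
lies in $\Sc(\Gamma)$, is at most $\log\tau_i$, and equals it on $\partial X$. Set $\varphi_n=\max(\varphi,\log|b_n|-\varepsilon_n)\in\Sc(\Gamma)$. Since $\varphi\le\varphi_n\le\log\tau_i$, the derivatives of the $\varphi_n$ at the points of $\partial X$ are bounded. Their Laplacians have degree zero and are effective outside $\partial X$, so they are divisors of bounded total mass. By compactness of $\Gamma$, a subsequence of $(\varphi_n)$ converges to some $h_i\in\Sc(\Gamma)$.

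We have $h_i\le\log\tau_i$, with equality at the points of $\Sigma$ where $i$ is a break. If $i$ is a break at some point of an edge, it is a break at the midpoint. On that edge $h_i$ is convex and $\log\tau_i$ is affine, so they coincide. This gives condition (1) of Definition \ref{def:realizable}. Condition (2) then follows from Theorem \ref{thm:variation}(2) and \eqref{eq:disk}.

(2) A non-zero element of $\Os(X)$ is the product of a polynomial and a unit. A close enough rational approximation of the unit has the same absolute value everywhere on $X$. So we may assume that the coefficients of $P$ are rational functions without poles on $X$. Then $P=P_a$, for some $d$ and some $g$ without roots in $X$, and Theorem \ref{thm:rational} applies.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\tau$ be as in Definition \ref{def:realizable}. It is the profile of a differential module of rank $r$ on $X_{K'}$, for some large $K'/K$, if and only if it is realizable.
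\end{corollary}

\begin{proof}
Necessity is shown in the proof of item (1) above. Sufficiency follows from Lemma \ref{lem:realizable} and item (2).
\end{proof}

\begin{remark}
Realizability depends only on the metric tree $\Gamma$, its subset $\partial X$, and the functions $\rho$ and $\tau$. So, on a given tree, the same polygons occur for every prime $p$.
\end{remark}

\subsection{A constraint on the lengths of the edges}\label{sec:example}
Suppose that $\Gamma-\partial X$ contains a star with center $x$, with one upper leg and three lower legs, of lengths $l_0,\dots,l_3$. Suppose that $\Gamma$ continues beyond each of the four ends, and has no other branching on the star. Assume that $i$ is not a break on the star, and that $\log\tau_i$ has slope $3/2$ on the upper leg and $1/2$ on the lower legs. Assume finally that $i$ is a break just beyond the four ends, with slope $2$ above and slope $0$ below.

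None of the local properties in Theorem \ref{thm:variation} relates the four lengths. We claim that nevertheless \emph{the minimum of $l_0,\dots,l_3$ is attained at least twice}.

Indeed, the Laplacian of $h_i$ on the star is an effective divisor of degree $2$. So at least two of the legs, taken without $x$, do not meet it. The function $\delta=\log\tau_i-h_i$ vanishes at the four ends. Following it along the $k$-th leg gives $\delta(x)\le l_k/2$, with equality when the leg does not meet the divisor. The claim follows.

\subsection{Notes}\label{sec:finalnotes}
The rounding in the proof of Proposition \ref{prop:poles} is a variant, for finite trees, of the non-archimedean Ohsawa--Takegoshi theorem of Stevenson \cite{St}. The extremal families of Section \ref{sec:nodes} are weighted Fekete points.

By Dwork's transfer theorem, the spectral radii determine the first radius of convergence at the rigid points as well. With the notation of Theorem \ref{thm:affinoid}, the module is trivial on a disk $D^-(c,\rho)\subset X$ if and only if the coefficients of the polynomial satisfy $|a_i(x_{c,\rho})|\le\rho^{-i}$ for all $i$. The higher over-solvable radii are not determined in this way. In the example of \cite[\S6]{PP3}, they differ for a module and its dual.

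Interpolation on the line only involves products of differences of points, and Lemma \ref{lem:lift} lifts these to $\Mf$. On a curve of positive genus one would have to lift general determinants of pluricanonical forms in the same way. We do not know whether this is always possible, nor whether Theorem \ref{A} extends to all curves.

\end{document}
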